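\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[pdfencoding=auto]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bo}{\boldsymbol{0}}

\title[A short proof of the sharp cone extension inequality]{A short proof of the sharp $L^2\to L^4$ Fourier extension inequality for the $(2,2)$-cone in finite fields}
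\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gonz\'alez-Riquelme and Ismoilov found the optimal constant and all the extremizers of the $L^2\to L^4$ Fourier extension inequality for the cone $\{\bet\in\Fq^4\setminus\{\bo\}:\eta_1^2+\eta_2^2=\eta_3^2+\eta_4^2\}$, with $q$ odd. We give a short, self-contained proof of both results. It uses one geometric fact: the cone is a union of $q+1$ pairwise complementary planes, with the origin removed. This fact yields two upper bounds for the $L^4$ norm, both exact for constant functions. A single quantity enters the two bounds with opposite signs, so that for every function one of them gives the sharp inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The $L^2$ Fourier extension estimates for euclidean cones go back to Strichartz \cite{Strichartz}. Their first sharp forms are due to Foschi \cite{FoschiCone}, who wrote an even Lebesgue norm in terms of a convolution and applied the Cauchy--Schwarz inequality on each fiber of that convolution. This is sharp when all fibers have the same measure. When they do not, as on the sphere $\mathbb{S}^2$, a further idea is needed, and in \cite{FoschiSphere} it comes from permuting the four frequencies in the expansion of the $L^4$ norm. We refer to \cite{FoschiOliveira} for a survey.

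\subsection{Fourier restriction in finite fields}
Let $q=p^n$, with $p$ an odd prime, and fix a non-principal additive character $e$ of $\Fq$. For a nonempty set $\mathcal{S}\subset\Fq^d$, with normalized counting measure $\sigma$, and a function $f:\mathcal{S}\to\mathbb{C}$, put
\[
(f\sigma)^\vee(\bx)\coloneqq\frac{1}{|\mathcal{S}|}\sum_{\bet\in\mathcal{S}}f(\bet)e(\bet\cdot\bx).
\]
Following Mockenhaupt and Tao \cite{MockenhauptTao}, we write $\mathbf{R}^*_{\mathcal{S}}(2\to4)$ for the best constant in
\begin{equation}\label{eq:extension}
\|(f\sigma)^\vee\|_{L^4(\Fq^d,\mathrm{d}\bx)}\le \mathbf{R}^*_{\mathcal{S}}(2\to4)\,\|f\|_{L^2(\mathcal{S},\mathrm{d}\sigma)},
\end{equation}
where $\mathrm{d}\bx$ is the counting measure. An extremizer is a function $f\not\equiv0$ for which equality holds. We are concerned with the punctured cones
\begin{align*}
\Gamma^3_{(2,2)}&\coloneqq\{\bet\in\Fq^4\setminus\{\bo\}:\eta_1^2+\eta_2^2=\eta_3^2+\eta_4^2\},\\
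\Gamma^3_{(3,1)}&\coloneqq\{\bet\in\Fq^4\setminus\{\bo\}:\eta_1^2+\eta_2^2+\eta_3^2=\eta_4^2\}.
\end{align*}

The first optimal constants in this setting were computed by Gonz\'alez-Riquelme and Oliveira e Silva \cite{GonzalezOliveira}, whose results include $\Gamma^3_{(3,1)}$ for $q\equiv3\pmod4$. That cone contains no punctured planes. The cones that do contain them, namely $\Gamma^3_{(2,2)}$ for all odd $q$ and $\Gamma^3_{(3,1)}$ for $q\equiv1\pmod4$, were settled by Gonz\'alez-Riquelme and Ismoilov \cite{GonzalezIsmoilov}. Sharp inequalities have also been obtained for the moment curve \cite{Moment1,Moment2} and, by Ronda \cite{Ronda}, for cones and certain spheres in $\Fq^3$.

\subsection{Main results}
The purpose of this note is to give a simpler proof of the following three statements, all of which are due to Gonz\'alez-Riquelme and Ismoilov \cite{GonzalezIsmoilov}.

\begin{theorem}[Optimal constant]\label{thm:constant}
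For every odd prime power $q$,
\[
\mathbf{R}^*_{\Gamma^3_{(2,2)}}(2\to4)=q\left(\frac{q^5+4q^4-4q^3-6q^2+3q+3}{(q+1)^6(q-1)^3}\right)^{\frac14}.
\]
\end{theorem}

\begin{theorem}[Classification of the extremizers]\label{thm:classification}
The extremizers of \eqref{eq:extension} for $\mathcal{S}=\Gamma^3_{(2,2)}$ are exactly the functions
\begin{equation}\label{eq:characters}
f(\bet)=\lambda\exp\left(\frac{2\pi i}{p}\operatorname{Tr}_n(a_1\eta_1+a_2\eta_2+a_3\eta_3+a_4\eta_4)\right),
\end{equation}
with $\lambda\in\mathbb{C}^\times$ and $a_1,\dots,a_4\in\Fq$. Here $\operatorname{Tr}_n:\Fq\to\mathbb{F}_p$ is the trace.
\end{theorem}

\begin{corollary}\label{cor:31}
If $q\equiv1\pmod4$, both theorems hold with $\Gamma^3_{(3,1)}$ in place of $\Gamma^3_{(2,2)}$.
\end{corollary}

The exponentials in \eqref{eq:characters} are precisely the characters of the group $(\Fq^4,+)$.

We first put the problem in combinatorial form. Write $\Gamma^3\coloneqq\Gamma^3_{(2,2)}$ and $N\coloneqq|\Gamma^3|$; we shall see that $N=(q+1)^2(q-1)$. For $\bxi\in\Fq^4$ and $f:\Gamma^3\to\mathbb{C}$, define
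\begin{gather*}
\Delta_{\bxi}\coloneqq\{(\bu,\bv)\in\Gamma^3\times\Gamma^3:\bu-\bv=\bxi\},\\
r_f(\bxi)\coloneqq\sum_{(\bu,\bv)\in\Delta_{\bxi}}f(\bu)\overline{f(\bv)},\qquad
E(f)\coloneqq\sum_{\bxi\in\Fq^4}|r_f(\bxi)|^2 .
\end{gather*}
Since $|(f\sigma)^\vee(\bx)|^2=N^{-2}\sum_{\bxi}r_f(\bxi)e(\bxi\cdot\bx)$, orthogonality of characters gives
\begin{equation}\label{eq:plancherel}
\|(f\sigma)^\vee\|_{L^4(\Fq^4,\mathrm{d}\bx)}^4=q^4N^{-4}E(f).
\end{equation}
Hence Theorem \ref{thm:constant} says that the inequality
\begin{equation}\label{eq:energy}
E(f)\le \mathbf{C}_q\bigg(\sum_{\bu\in\Gamma^3}|f(\bu)|^2\bigg)^2,\qquad
\mathbf{C}_q\coloneqq\frac{q^5+4q^4-4q^3-6q^2+3q+3}{(q+1)^2(q-1)},
\end{equation}
holds and is sharp, and Theorem \ref{thm:classification} describes its cases of equality.

The only earlier proof that we know of is the one in \cite{GonzalezIsmoilov}. It begins with an antipodal symmetrization. It then splits the fiber over each point of the cone according to the two planes through that point and their common line, invokes a product identity linking the two families of planes, and ends with a long plane-by-plane estimate whose coefficients involve $\mathbf{C}_q$. For the classification, it solves a functional equation on a punctured plane, with a separate argument in characteristic $3$.

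The proof below needs none of these steps. Because we work with differences rather than sums, the term $\bxi=\bo$ of $E(f)$ is known exactly, and there is nothing to symmetrize. One family of planes suffices, and it determines the sets $\Delta_{\bxi}$ by linear algebra. This is done in Section \ref{sec:geometry}.

In Section \ref{sec:constant} we bound $E(f)$ twice. The first bound is the fiberwise Cauchy--Schwarz inequality used in \cite{FoschiCone,MockenhauptTao,GonzalezOliveira}. For the second, we exchange two of the four frequencies in one mixed term, a device in the spirit of \cite{FoschiSphere}. The new point is to play the two bounds against each other. Let $Z$ be the mass of the pairs whose difference lies outside $\Gamma^3\cup\{\bo\}$. The first bound decreases with $Z$, the second increases with $Z$, and both are exact for constants. The value of $\mathbf{C}_q$ plays no role in these estimates.

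In Section \ref{sec:classification} we show that, for an extremizer, $f(\bu)/f(\bv)$ is a function of $\bu-\bv$, and we check directly that this function is a character of $\Fq^4$.

\section*{Notation}
We write $|A|$ for the number of elements of a finite set $A$. All pairs and triples are ordered, and the indices $i,j,l$ range over $\{0,1,\dots,q\}$. As in \cite{GonzalezIsmoilov}, the points of $\Fq^4\setminus(\Gamma^3\cup\{\bo\})$ are called \emph{generic}.

\section{Geometric structure of \texorpdfstring{$\Delta_{\bxi}$}{the fibers}}\label{sec:geometry}

\begin{lemma}\label{lem:planes}
There are two-dimensional subspaces $V_0,\dots,V_q$ of $\Fq^4$ whose union is $\Gamma^3\cup\{\bo\}$ and such that $V_i\oplus V_j=\Fq^4$ whenever $i\neq j$.
\end{lemma}

\begin{proof}
As $q$ is odd, the linear map
\[
\bet\mapsto M(\bet)\coloneqq\begin{pmatrix}\eta_1+\eta_3&\eta_4+\eta_2\\ \eta_4-\eta_2&\eta_1-\eta_3\end{pmatrix}
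\]
is a bijection onto the $2\times2$ matrices, and $\det M(\bet)=\eta_1^2+\eta_2^2-\eta_3^2-\eta_4^2$. Let $L_0,\dots,L_q$ be the lines through the origin of $\Fq^2$, and let $V_i\coloneqq\{\bet:L_i\subset\ker M(\bet)\}$, a subspace of dimension two. A matrix is singular exactly when it vanishes on some $L_i$, and only the zero matrix vanishes on two of these lines.
\end{proof}

Thus $\Gamma^3$ is the disjoint union of the punctured planes $A_i\coloneqq V_i\setminus\{\bo\}$, and $N=(q+1)(q^2-1)$. For $\bxi\neq\bo$, set
\[
I_{\bxi}\coloneqq\{i:\bxi\notin V_i\},\qquad
k_{\bxi}\coloneqq|I_{\bxi}|=\begin{cases}q,&\text{if }\bxi\in\Gamma^3,\\ q+1,&\text{if $\bxi$ is generic.}\end{cases}
\]

\begin{proposition}\label{prop:fibers}
Let $\bxi\neq\bo$.
\begin{enumerate}[label=\textnormal{(\textit{\roman*})}]
\item For $i\neq j$, the set $\Delta_{\bxi}\cap(A_i\times A_j)$ has exactly one element if $i,j\in I_{\bxi}$, and is empty otherwise.
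\item The set $\Delta_{\bxi}\cap(A_i\times A_i)$ has $q^2-2$ elements if $\bxi\in A_i$, and is empty otherwise.
\item We have $|\Delta_{\bxi}|=2q^2-q-2$ if $\bxi\in\Gamma^3$, and $|\Delta_{\bxi}|=q^2+q$ if $\bxi$ is generic.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\ne j$, Lemma \ref{lem:planes} gives a unique $(\bu,\bv)\in V_i\times V_j$ with $\bu-\bv=\bxi$. Here $\bu=\bo$ exactly when $\bxi\in V_j$, and $\bv=\bo$ exactly when $\bxi\in V_i$. This proves (\textit{i}). The pairs in (\textit{ii}) exist only if $\bxi\in V_i$, and then they are $(\bv+\bxi,\bv)$ with $\bv\in V_i\setminus\{\bo,-\bxi\}$. Adding up, we find $q(q-1)+(q^2-2)$ pairs if $\bxi\in\Gamma^3$ and $(q+1)q$ pairs if $\bxi$ is generic.
\end{proof}

\begin{remark}
The $A_i$ form one of the two families of planes in \cite[Section 2]{GonzalezIsmoilov}, where the numbers in (\textit{iii}) are found by solving equations in coordinates. The count above is the standard one which shows that a union of pairwise complementary subgroups (a partial spread) gives a partial difference set; see \cite{Ma}.
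\end{remark}

\section{Proof of Theorem \ref{thm:constant}}\label{sec:constant}

\emph{Step 1: Normalization.}
The triangle inequality gives $E(f)\le E(|f|)$, so in proving \eqref{eq:energy} we may assume that $f\ge0$ and $\sum_{\Gamma^3}f^2=1$. Then $r_f(\bo)=1$. Give each pair $(\bu,\bv)\in\Gamma^3\times\Gamma^3$ the mass $f(\bu)^2f(\bv)^2$, so that the total mass is $1$, and define
\[
D\coloneqq\sum_{\bu\in\Gamma^3}f(\bu)^4,\qquad
P\coloneqq\sum_{i}\bigg(\sum_{\bu\in A_i}f(\bu)^2\bigg)^2,\qquad
Z\coloneqq\sum_{\substack{\bu,\bv\in\Gamma^3\\ \bu-\bv\text{ generic}}}f(\bu)^2f(\bv)^2 .
\]
These are the masses of the diagonal, of the pairs lying in a common $A_i$, and of the pairs with generic difference.

\emph{Step 2: A bound that decreases with $Z$.}
By Cauchy--Schwarz, $r_f(\bxi)^2$ is at most $|\Delta_{\bxi}|$ times the mass of $\Delta_{\bxi}$. The pairs with difference in $\Gamma^3$ have mass $1-D-Z$. Hence Proposition \ref{prop:fibers}(\textit{iii}) gives
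\begin{equation}\label{eq:first}
\begin{split}
E(f)&\le 1+(2q^2-q-2)(1-D-Z)+(q^2+q)Z\\
&=1+(2q^2-q-2)(1-D)-(q^2-2q-2)Z.
\end{split}
\end{equation}

\emph{Step 3: A bound that increases with $Z$.}
For $\bxi\neq\bo$, write $r_f(\bxi)=s(\bxi)+t(\bxi)$, where $s(\bxi)$ collects the pairs lying in a common $A_i$ and $t(\bxi)$ collects the others. Then
\begin{equation}\label{eq:split}
E(f)=1+\sum_{\bxi\neq\bo}\big(s(\bxi)^2+t(\bxi)^2+2s(\bxi)t(\bxi)\big).
\end{equation}
For distinct $i,j\in I_{\bxi}$, let $y_{ij}(\bxi)\coloneqq f(\bu)f(\bv)$, where $(\bu,\bv)$ is the unique element of $\Delta_{\bxi}\cap(A_i\times A_j)$. By Proposition \ref{prop:fibers}(\textit{i}), $t(\bxi)$ is the sum of these $k_{\bxi}(k_{\bxi}-1)$ numbers. Let $w(\bxi)$ be the sum of their squares, so that
\begin{equation}\label{eq:w}
\sum_{\bxi\neq\bo}w(\bxi)=1-P,\qquad \sum_{\bxi\text{ generic}}w(\bxi)=Z.
\end{equation}
By Proposition \ref{prop:fibers}(\textit{ii}), the sum $s(\bxi)$ is empty or has $q^2-2$ terms. Cauchy--Schwarz therefore yields
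\begin{equation}\label{eq:squares}
\sum_{\bxi\neq\bo}s(\bxi)^2\le(q^2-2)(P-D),\qquad t(\bxi)^2\le k_{\bxi}(k_{\bxi}-1)\,w(\bxi).
\end{equation}

The mixed term $\sum_{\bxi\neq\bo}s(\bxi)t(\bxi)$ is the sum of $f(\bu)f(\bv)f(\bu')f(\bv')$ over all $i,j,l$ with $j\neq l$ and all solutions of
\[
\bu-\bv=\bu'-\bv',\qquad \bu,\bv\in A_i,\quad \bu'\in A_j,\quad \bv'\in A_l .
\]
The common difference is automatically nonzero. It lies in $V_i$, but by Proposition \ref{prop:fibers}(\textit{i}) it lies in neither $V_j$ nor $V_l$. So only triples of distinct indices contribute. We now rewrite the equation as
\[
\bu-\bu'=\bv-\bv'
\]
and group the solutions by this new common difference $\bze\neq\bo$. Since $(\bu,\bu')\in A_i\times A_j$ and $(\bv,\bv')\in A_i\times A_l$, we obtain
\begin{equation}\label{eq:mixed}
\sum_{\bxi\neq\bo}s(\bxi)t(\bxi)
=\sum_{\bze\neq\bo}\ \sum_{\substack{i,j,l\in I_{\bze}\\ \text{distinct}}}y_{ij}(\bze)\,y_{il}(\bze)
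\le\sum_{\bze\neq\bo}(k_{\bze}-2)\,w(\bze).
\end{equation}
The inequality holds because $y_{ij}y_{il}\le\frac12(y_{ij}^2+y_{il}^2)$ and, once two indices are fixed, there are $k_{\bze}-2$ choices for the third.

Insert \eqref{eq:squares} and \eqref{eq:mixed} in \eqref{eq:split}. The coefficient of $w(\bxi)$ is $k_{\bxi}^2+k_{\bxi}-4$, which equals $q^2+q-4$ on the cone and is larger by $2q+2$ at generic points. By \eqref{eq:w},
\begin{equation}\label{eq:second}
\begin{split}
E(f)&\le1+(q^2-2)(P-D)+(q^2+q-4)(1-P)+(2q+2)Z\\
&=1+(q^2-2)(1-D)+(q-2)(1-P)+(2q+2)Z.
\end{split}
\end{equation}

\emph{Step 4: Comparison with the constant function.}
Let $f_0\equiv N^{-1/2}$, and let $D_0=1/N$, $P_0=1/(q+1)$ and $Z_0$ be its three masses. By Cauchy--Schwarz, $D\ge D_0$ and $P\ge P_0$. For $f_0$, every inequality in Steps 2 and 3 is applied to a list of equal numbers, so \eqref{eq:first} and \eqref{eq:second} are equalities. Subtracting these equalities from the bounds for $f$, we get
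\begin{align*}
E(f)-E(f_0)&\le-(2q^2-q-2)(D-D_0)-(q^2-2q-2)(Z-Z_0),\\
E(f)-E(f_0)&\le-(q^2-2)(D-D_0)-(q-2)(P-P_0)+(2q+2)(Z-Z_0).
\end{align*}
Since $q\ge3$, we have $q^2-2q-2>0$ and $q-2>0$. We use the first line if $Z\ge Z_0$ and the second if $Z\le Z_0$. In both cases,
\begin{equation}\label{eq:final}
E(f)\le E(f_0)-(q^2-2)(D-D_0)=E(f_0)-(q^2-2)\sum_{\bu\in\Gamma^3}\Big(f(\bu)^2-\frac1N\Big)^2.
\end{equation}
Thus the best constant in \eqref{eq:energy} is $E(f_0)=N^{-2}\sum_{\bxi}|\Delta_{\bxi}|^2$. There are $q^4-1-N=q(q-1)^2(q+1)$ generic points, and $|\Delta_{\bo}|=N$, so Proposition \ref{prop:fibers}(\textit{iii}) gives
\[
E(f_0)=\frac{N+(2q^2-q-2)^2+q^3(q^2-1)}{N}=\frac{q^5+4q^4-4q^3-6q^2+3q+3}{(q+1)^2(q-1)}=\mathbf{C}_q .
\]
This proves Theorem \ref{thm:constant}. \qed

\section{Classification of the extremizers: Proof of Theorem \ref{thm:classification}}\label{sec:classification}

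If $f=\lambda\chi$ on $\Gamma^3$, with $\lambda\ne0$ and $\chi$ a character of $\Fq^4$, then $r_f(\bxi)=|\lambda|^2\chi(\bxi)|\Delta_{\bxi}|$. Hence $E(f)=E(|f|)$, and $f$ is an extremizer because $|f|$ is constant.

Conversely, let $f$ be an extremizer. Then so is $|f|$, and \eqref{eq:final} shows that $|f|$ is constant. We rescale so that $|f|\equiv1$. Now $E(f)=\sum_{\bxi}|\Delta_{\bxi}|^2$, while each $r_f(\bxi)$ is a sum of $|\Delta_{\bxi}|$ numbers of modulus one. For each $\bxi$, these numbers must therefore coincide. As no $\Delta_{\bxi}$ is empty, their common value defines a function $\chi:\Fq^4\to\mathbb{S}^1$ with
\begin{equation}\label{eq:chi}
\frac{f(\bu)}{f(\bv)}=\chi(\bu-\bv)\qquad\text{for all }\bu,\bv\in\Gamma^3.
\end{equation}

We claim that $\chi$ is a character. Fix $i$, $\bet\in V_i$ and $\bxi\in\Fq^4$. There are at least two points $\bu\in A_i$ with $\bu-\bxi\in\Gamma^3$. Indeed, if $\bxi\in V_i$, any $\bu\in V_i\setminus\{\bo,\bxi\}$ will do. If $\bxi\notin V_i$, Proposition \ref{prop:fibers}(\textit{i}) provides $k_{\bxi}-1\ge q-1\ge2$ such points, one for each $j\in I_{\bxi}\setminus\{i\}$; they are distinct because the $A_j$ are disjoint. Choose one with $\bu\neq-\bet$. Then $\bu+\bet$, $\bu$ and $\bu-\bxi$ all lie in $\Gamma^3$, and \eqref{eq:chi} gives
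\[
\chi(\bet+\bxi)=\frac{f(\bu+\bet)}{f(\bu-\bxi)}=\frac{f(\bu+\bet)}{f(\bu)}\cdot\frac{f(\bu)}{f(\bu-\bxi)}=\chi(\bet)\chi(\bxi).
\]
An arbitrary vector has the form $\bet_0+\bet_1$ with $\bet_0\in V_0$ and $\bet_1\in V_1$, and the identity just proved yields
\[
\chi(\bet_0+\bet_1+\bxi)=\chi(\bet_0)\chi(\bet_1)\chi(\bxi)=\chi(\bet_0+\bet_1)\chi(\bxi).
\]
This proves the claim. Fixing $\bv$ in \eqref{eq:chi}, we conclude that $f=\lambda\chi$ on $\Gamma^3$ with $\lambda=f(\bv)/\chi(\bv)$, which is \eqref{eq:characters}. \qed

\begin{proof}[Proof of Corollary \ref{cor:31}]
Choose $\omega\in\Fq$ with $\omega^2=-1$. The linear bijection $\bet\mapsto(\eta_1,\eta_2,\omega\eta_3,\eta_4)$ carries $\Gamma^3_{(3,1)}$ onto $\Gamma^3_{(2,2)}$. The definition of $E$ and the identity \eqref{eq:plancherel} apply to any nonempty subset of $\Fq^4$. A linear change of variables preserves $E(f)$ and $\sum|f|^2$, and it permutes the characters.
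\end{proof}

\begin{remark}
After Lemma \ref{lem:planes}, the proofs of the two theorems use only its conclusion and the inequality $q\ge3$. Both theorems therefore hold, with the same constant, for the union of any $q+1$ pairwise complementary planes of $\Fq^4$ with the origin removed, for every prime power $q\ge3$.
\end{remark}

\end{document}
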